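\documentclass[a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}^{d\times d}}
\newcommand{\On}{\mathrm{O}(d)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\SBVG}{\mathrm{SBV}_{\mathcal{G}}}
\newcommand{\PC}{\mathrm{SBV}_0}
\newcommand{\LG}{L^1_{\mathcal{G}}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\hN}{\mathcal{H}^{N-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\LL}{\mathbin{\llcorner}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
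\numberwithin{equation}{section}

\title[Phase-field approximation with lattice symmetry: a short proof]{A short proof of the phase-field approximation of sharp-interface energies with lattice symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti, Crismale, Garroni and Malusa proved compactness and $\Gamma$-convergence for a phase-field model of grain boundaries which is invariant under a finite point group. We give a shorter proof of their theorem, in its full generality. Compactness and the lower bound both follow from one pointwise inequality, applied to invariant Lipschitz functions of the fields. An explicit change of time gives almost optimal profiles whose length does not depend on the penalization, so that one construction serves all scaling regimes. The density result needed for the upper bound is proved as well, and only textbook properties of $\BV$ functions are quoted.
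\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Each grain of a polycrystal has an orientation, an orthogonal matrix which is determined only up to the point group $\G$ of the lattice. Energy is stored on the interfaces between grains. According to Read and Shockley \cite{RS}, its density behaves like $\theta|\log\theta|$ when the misorientation $\theta$ is small.

Conti, Crismale, Garroni and Malusa \cite{CCGM} obtained energies of this kind as $\Gamma$-limits of $\G$-invariant phase-field functionals. Their model descends from that of Ambrosio and Tortorelli \cite{AT}. It combines a damage coefficient of the type used for cohesive fracture in \cite{CFI16,CFI25} with a penalization as in \cite{CFZ}. For recent work on vectorial cohesive models without a symmetry group, see \cite{Col}.

The purpose of this paper is to simplify the proof of their main result, \cite[Theorem~1.1]{CCGM}. We know of no proof other than the original one, and we use none of its lemmas.

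\subsection{Formulation of the main result}

Let $N\ge1$ and $d\ge2$. We fix a bounded open Lipschitz set $\Omega\subset\R^N$ and a finite subgroup $\G$ of $\On$. The space $\SBVG(\Omega;\M)$ consists of the maps $\beta\in\SBV(\Omega;\M)$ with
\[
\nabla\beta\in L^2,\qquad \hN(J_\beta)<\infty,\qquad \beta^+\in\G\beta^-\quad\hN\text{-a.e.\ on }J_\beta .
\]
The space $\PC$ consists of the $\SBV$ maps with $\nabla\beta=0$; their jump set may have infinite measure. We write $\beta_\e\to\beta$ in $\LG$ if $G_\e\beta_\e\to\beta$ in $L^1$ for some measurable $G_\e\colon\Omega\to\G$. Equivalently, $\min_{G\in\G}|G\beta_\e-\beta|\to0$ in $L^1(\Omega)$.

Let $f\colon[0,1)\to[0,\infty)$ be continuous and nondecreasing, with $f^{-1}(0)=\{0\}$ and
\begin{equation}\label{eq:m}
m(s):=(1-s)f(s)\to\infty\qquad\text{as }s\to1 .
\end{equation}
We set $f(1):=\infty$, with the convention $\infty\cdot0=0$. Condition \eqref{eq:m} is weaker than the assumption $m(s)/|\log(1-s)|\to\ell>0$ made in \cite{CCGM}. Let $M_\e$ and $\delta_\e$ be positive and such that, as $\e\to0$,
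\[
M_\e\to\infty,\qquad\delta_\e\to0,\qquad\lambda_\e:=\e/\delta_\e\to\lambda\in[0,\infty].
\]
Put $f_\e:=M_\e\wedge\sqrt\e f$ and, for $\kappa\in[0,\infty)$,
\[
W_\kappa(\xi,s):=\frac{(1-s)^2}{4}+\kappa\dist^2(\xi,\On),\qquad(\xi,s)\in\M\times[0,1].
\]
The phase-field energy of $(\beta,v)\in\SBVG(\Omega;\M)\times H^1(\Omega;[0,1])$ is
\[
\F_\e(\beta,v):=\int_\Omega L_\e(\beta,v)\di x,\qquad
L_\e(\beta,v):=f_\e^2(v)|\nabla\beta|^2+\e|\nabla v|^2+\frac1\e W_{\lambda_\e}(\beta,v),
\]
and $\F_\e:=\infty$ for all other pairs in $L^1$.

To define the limit, we call \emph{path} any $(\gamma,w)\in H^1((0,T);\M\times[0,1])$, where the \emph{duration} $T\in(0,\infty)$ is arbitrary. Its \emph{action} is
\[
A_\kappa(\gamma,w):=\int_0^T\Big(f^2(w)|\gamma'|^2+|w'|^2+W_\kappa(\gamma,w)\Big)\di t .
\]
Let $D_\kappa(p,q)$ be the infimum of $A_\kappa$ over all paths from $p$ to $q$. For $R^\pm\in\On$ set
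\begin{equation}\label{eq:g}
g_\kappa(R^-,R^+):=\min_{G\in\G}D_\kappa\big((R^-,1),(GR^+,1)\big),\qquad g_\infty:=\sup_{\kappa<\infty}g_\kappa .
\end{equation}
These are the densities of \cite[Section~4]{CCGM}. The limit $T\to\infty$ taken there is an infimum over $T$, because resting at a point of $\On\times\{1\}$ costs nothing. Finally,
\[
\F^\lambda(\beta,1):=\int_{J_\beta}g_\lambda(\beta^-,\beta^+)\di\hN\qquad\text{for }\beta\in\PC(\Omega;\On).
\]

\begin{theorem}[{\cite[Theorem~1.1]{CCGM}}]\label{thm:main}
Under the assumptions above, the following hold.
\begin{itemize}
\item[(C)] If $\limsup_{\e\to0}\F_\e(\beta_\e,v_\e)<\infty$, then there is $\beta\in\PC(\Omega;\On)$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\beta_\e\to\beta\ \text{ in }\LG,\qquad v_\e\to1\ \text{ in }L^1(\Omega).
\end{equation}
\item[(LB)] If $\beta\in\PC(\Omega;\On)$ and \eqref{eq:conv} holds, then $\F^\lambda(\beta,1)\le\liminf_{\e\to0}\F_\e(\beta_\e,v_\e)$.
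\item[(UB)] Every $\beta\in\PC(\Omega;\On)$ admits a family $(\beta_\e,v_\e)\in L^1(\Omega;\M\times[0,1])$ which satisfies \eqref{eq:conv} and $\limsup_{\e\to0}\F_\e(\beta_\e,v_\e)\le\F^\lambda(\beta,1)$.
\end{itemize}
\end{theorem}

The paper \cite{CCGM} contains further results, such as a version for maps into $\M/\G$, the small-angle asymptotics of $g_\lambda$, and an $L^2$ gradient bound for recovery sequences. They are not part of this theorem and we do not discuss them.

\subsection{Main difficulties and novelties}

Three features of the model account for the length of the original proof.

\emph{The group.} In \cite{CCGM} the symmetry is handled with $\BV$ maps into a quotient space and two lifting results (Lemma~2.5 and Theorem~2.12 there, see also \cite{CO}). We only compose the fields with $\G$-invariant Lipschitz functions, which gives ordinary Sobolev functions. Finitely many such compositions yield both the compactness and a formula for the limit $\beta$.

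\emph{The cap $M_\e$.} It appears in $\F_\e$ but not in the cell formula. The lower bound in \cite{CCGM} uses blow-up and slicing, a second, reparametrization-invariant cell formula, and a family of auxiliary damage coefficients (Proposition~4.2 and Lemmas~5.2--5.4 there). We truncate $v$ at a level $a$ chosen so that $m\ge m(a)$ on $[a,1)$. The cap then costs only $O(M_\e^{-2})$ in a pointwise inequality, Lemma~\ref{l:point}, and the lower bound follows directly in $N$ dimensions.

\emph{The regime $\lambda=\infty$.} In \cite{CCGM} this case needs its own profiles and its own choice of parameters (Lemmas~4.3 and~4.5 and Section~5.2 there). We show in Lemma~\ref{l:profile} that the same truncation, with a change of time, bounds the duration of almost optimal paths uniformly in $\kappa$. We can therefore use the profiles for $\kappa=\lambda_\e$, whatever the value of $\lambda$.

Several ingredients are borrowed. Lower bounds by composition with distance functions are classical for phase transitions \cite{Mod,Bal,Amb}. Truncations of the phase field appear in \cite{CFI16,CCGM}. The use of \eqref{eq:m} to remove the diffuse derivative comes from \cite{CFI25,CCGM}; we implement it with oscillating test functions, in the spirit of \cite{AM}. From \cite{CCGM} we keep the projection onto a ball, the coarea argument for patching local representatives, and the scalar cut-off of $\beta$ inside $\{v=0\}$. For the density of polyhedral maps, \cite{CCGM} refers to the proof of \cite[Lemma~4.1]{BCG}; see also \cite{CFI23}. Our Proposition~\ref{p:density} follows the discretization idea of \cite{BCG}, and is proved in full for energies depending on both traces.

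Section~\ref{sec:setting} lists the facts we quote. Compactness is proved in Section~\ref{sec:comp}, the density $g_\lambda$ is studied in Section~\ref{sec:surf}, and the two bounds are proved in Section~\ref{sec:gamma}.

\section{Functional setting}\label{sec:setting}

\subsection{Notation}
Matrices carry the Euclidean norm, so $|R|=\sqrt d$ on $\On$. A function of $\xi\in\M$, and possibly of other variables, is \emph{invariant} if it is unchanged under $\xi\mapsto G\xi$ for all $G\in\G$. The open $r$-neighborhood of a set $E$ is $(E)_r$. For $u\in\BV$ we write $Du=\tD u+D^ju$. Here $D^ju$ is the jump part, and the diffuse part $\tD u$ is the sum of the absolutely continuous and Cantor parts. Thus $u\in\PC$ if and only if $\tD u=0$.

\subsection{Tools from the theory of $\BV$ functions}
Besides compactness, lower semicontinuity and the coarea formula in $\BV$, we use two standard results.

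\emph{Chain rule} (\cite{ADM}, \cite[Section~3.10]{AFP}). If $u\in\BV(\Omega;\R^k)$ and $\varphi\colon\R^k\to\R^l$ is Lipschitz, then $z:=\varphi(u)$ is in $\BV$, and
\begin{equation}\label{eq:chain}
D^jz=\big(\varphi(u^+)-\varphi(u^-)\big)\otimes\nu_u\,\hN\LL J_u,\qquad|\tD z|\le\Lip(\varphi)|\tD u| .
\end{equation}
If $\varphi\in C^1$, then $\tD z=\nabla\varphi(\tilde u)\tD u$, where $\tilde u$ is the approximate limit of $u$. In general, for a.e.\ $x$ and all $e\in\R^N$,
\begin{equation}\label{eq:dirchain}
\nabla z(x)e=\lim_{t\to0}\frac{\varphi(u(x)+t\nabla u(x)e)-\varphi(u(x))}{t}.
\end{equation}
Lipschitz maps given on a subset of $\R^k$ are tacitly extended. By \eqref{eq:chain}, Lipschitz maps preserve $\PC$. Moreover, if $\varphi$ is Lipschitz and invariant and $(\beta,w)\in\SBVG\times H^1$, then $\varphi(\beta,w)$ has no jump part, and so belongs to $W^{1,1}$.

\emph{Slicing} (\cite[Section~3.11 and Theorem~2.93]{AFP}). Let $u\in\PC(\Omega;\R^k)$ and $|e|=1$. For a.e.\ $y\in e^\perp$ the map $t\mapsto u(y+te)$ is in $\PC$. It jumps exactly when $y+te\in J_u$, and its two traces are $u^\pm(y+te)$ in some order. For every Borel function $\theta\ge0$,
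\begin{equation}\label{eq:slice}
\int_{e^\perp}\ \sum_{x\in J_u\cap(y+\R e)}\theta(x)\di\hN(y)=\int_{J_u}\theta\,|\nu_u\cdot e|\di\hN .
\end{equation}

\section{Compactness}\label{sec:comp}

In the proofs of (C) and (LB) we may pass to a sequence $\e\to0$ and assume
\begin{equation}\label{eq:bound}
\F_\e(\beta_\e,v_\e)\le K<\infty,\qquad|\beta_\e|\le\sqrt d .
\end{equation}
Indeed, the energy bound gives $v_\e\to1$ and $\dist(\beta_\e,\On)\to0$ in $L^2(\Omega)$. The projection $P$ onto the ball $\{|\xi|\le\sqrt d\}$ is $1$-Lipschitz, commutes with $\G$ and fixes $\On$. Hence replacing $\beta_\e$ by $P(\beta_\e)$ does not increase the energy. It does not change $\LG$-limits either, since $|P(\beta_\e)-\beta_\e|\le\dist(\beta_\e,\On)$.

We shall also truncate $v$. We call $a\in(0,1)$ a \emph{good level} if
\begin{equation}\label{eq:good}
m(a)\le m(s)\qquad\text{for all }s\in[a,1).
\end{equation}
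By \eqref{eq:m}, the function $m$ attains its minimum on each interval $[b,1)$, $0<b<1$, and any minimum point is a good level. So there are good levels arbitrarily close to $1$, and limits $a\to1$ are always taken along a sequence of them.

\begin{lemma}\label{l:point}
Let $a$ be a good level and $\kappa\in[0,\infty)$. Suppose that $\kappa\le\lambda_\e$ and $\sqrt\e f(a)\le M_\e$. If $\F_\e(\beta,v)<\infty$, $|\beta|\le\sqrt d$ and $w:=v\wedge a$, then
\begin{equation}\label{eq:point}
2\sqrt{W_\kappa(\beta,w)}\,\sqrt{f^2(w)|\nabla\beta|^2+|\nabla w|^2}\le L_\e(\beta,v)+\frac{C}{M_\e^2}\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $C:=f^2(a)(1+4d\kappa)$.
\end{lemma}

\begin{proof}
On $\{v\le a\}$ we have $f_\e(v)=\sqrt\e f(v)$, and \eqref{eq:point} is Young's inequality. On $\{v>a\}$ set $c^2:=f^2(a)W_\kappa(\beta,a)\le C$. There the left-hand side equals
\[
2c|\nabla\beta|\le f_\e^2(v)|\nabla\beta|^2+\frac{c^2}{f_\e^2(v)} .
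\]
If $f_\e(v)=M_\e$, the last term is at most $C/M_\e^2$. Otherwise $v<1$ and $f_\e^2(v)=\e f^2(v)$. Since $f^2W_\kappa=m^2/4+\kappa f^2\dist^2(\cdot,\On)$, condition \eqref{eq:good} and the monotonicity of $f$ give $c^2\le f^2(v)W_\kappa(\beta,v)$. The last term is then at most $W_{\lambda_\e}(\beta,v)/\e$.
\end{proof}

\begin{lemma}\label{l:inv}
Assume \eqref{eq:bound}, and let $\varphi\colon\M\to\R^l$ be bounded, Lipschitz and invariant. Then a subsequence of $\varphi(\beta_\e)$ converges in $L^1$ to a map in $\PC(\Omega;\R^l)$.
\end{lemma}

\begin{proof}
Fix a good level $a$ and set
\[
z_\e:=\Big(1-\frac{(1-v_\e)^2}{(1-a)^2}\Big)_+\varphi(\beta_\e)\in W^{1,1}(\Omega;\R^l).
\]
Then $z_\e-\varphi(\beta_\e)\to0$ in $L^1$, and
\[
|\nabla z_\e|\le\Lip(\varphi)\,\chi_{\{v_\e>a\}}|\nabla\beta_\e|+\frac{2\|\varphi\|_\infty}{(1-a)^2}(1-v_\e)|\nabla v_\e| .
\]
For small $\e$, Lemma~\ref{l:point} with $\kappa=0$ gives $m(a)|\nabla\beta_\e|\le L_\e+C/M_\e^2$ on $\{v_\e>a\}$. Young's inequality gives $(1-v_\e)|\nabla v_\e|\le L_\e$. Hence $(z_\e)$ is bounded in $\BV$ and $(\varphi(\beta_\e))$ is precompact in $L^1$. Each of its limit points $u$ satisfies, for every good level $a$,
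\begin{equation}\label{eq:BVbound}
|Du|(\Omega)\le K\Big(\frac{\Lip(\varphi)}{m(a)}+\frac{2\|\varphi\|_\infty}{(1-a)^2}\Big).
\end{equation}

To prove $\tD u=0$ we may argue componentwise and take $l=1$. Let $c_k(t):=\frac1k(\cos kt,\sin kt)$. Since $|c_k'|=1$, the chain rule gives $|\tD c_k(u)|=|\tD u|$. Applying \eqref{eq:BVbound} to $c_k\circ\varphi$, we get
\[
|\tD u|(\Omega)\le|Dc_k(u)|(\Omega)\le K\Big(\frac{\Lip(\varphi)}{m(a)}+\frac{2}{k(1-a)^2}\Big).
\]
Let $k\to\infty$, and then $a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(C)]
Assume \eqref{eq:bound}. Choose $r>0$ such that $|G-G'|\ge2r$ for distinct $G,G'\in\G$. Cover $\On$ by finitely many balls $B_{r/2}(R_i)$ with $R_i\in\On$, and define
\[
\Pi_i(\xi):=\sum_{G\in\G}\big(r-|G\xi-R_i|\big)_+\,G\xi .
\]
These maps are bounded, Lipschitz and invariant. At most one term of the sum is nonzero, because the balls $B_r(G^{-1}R_i)$, $G\in\G$, are disjoint. Therefore, for $\xi\in\On$,
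\begin{equation}\label{eq:Pi}
\max_i|\Pi_i(\xi)|\ge\frac r2,\qquad\text{and}\qquad\sqrt d\,\frac{\Pi_i(\xi)}{|\Pi_i(\xi)|}\in\G\xi\quad\text{whenever }\Pi_i(\xi)\ne0 .
\end{equation}

By Lemma~\ref{l:inv} we may assume that $\Pi_i(\beta_\e)\to u_i\in\PC$ for all $i$, and $\dist(\beta_\e,\On)\to0$, almost everywhere. So for a.e.\ $x$, every cluster point $\xi$ of the bounded sequence $\beta_\e(x)$ lies in $\On$ and satisfies $\Pi_i(\xi)=u_i(x)$ for all $i$. In particular $\max_i|u_i|\ge r/2$ a.e.

By the coarea formula there is $t\in(0,r/2)$ such that all the sets $\{|u_i|>t\}$ have finite perimeter in $\Omega$. The same holds for $E_i:=\{|u_i|>t\}\setminus\bigcup_{j<i}\{|u_j|>t\}$, and these sets partition $\Omega$ up to a null set. Define
\[
\beta:=\sqrt d\,\sum_i\chi_{E_i}\frac{u_i}{|u_i|\vee t}.
\]
This is a Lipschitz function of the bounded $\PC$ map $(u_i,\chi_{E_i})_i$, so $\beta\in\PC$. By \eqref{eq:Pi}, for a.e.\ $x$ we have $\beta(x)\in\G\xi$ for every cluster point $\xi$ of $\beta_\e(x)$. Hence $\beta(x)\in\On$ and $\min_G|G\beta_\e(x)-\beta(x)|\to0$. Dominated convergence gives \eqref{eq:conv}.
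\end{proof}

\section{The surface energy density}\label{sec:surf}

Let $\kappa\in[0,\infty)$. Paths can be reversed, concatenated and multiplied by elements of $\G$, and constant paths can be arbitrarily short. Hence $D_\kappa$ is a pseudodistance for which $\G$ acts by isometries.

Let $p=(\xi,s)$ and $q=(\xi',s')$ with $s,s'<1$. Running through the segment $[p,q]$ at constant speed and optimizing the duration, we find
\begin{equation}\label{eq:segment}
D_\kappa(p,q)\le2\sqrt{\max_{[p,q]}W_\kappa}\ \sqrt{f^2(s\vee s')|\xi-\xi'|^2+|s-s'|^2}.
\end{equation}
For $a\in[0,1)$ we consider the analogue of \eqref{eq:g} at height $a$,
\[
g_{\kappa,a}(R^-,R^+):=\min_{G\in\G}D_\kappa\big((R^-,a),(GR^+,a)\big).
\]
Both $g_\kappa$ and $g_{\kappa,a}$ are pseudodistances on $\On$, and $g_{\kappa,a}$ is Lipschitz by \eqref{eq:segment}. For $R\in\On$, the affine path of duration $2$ between $(R,a)$ and $(R,1)$ has action at most $(1-a)^2$. We call it a \emph{vertical segment}. It follows that
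\begin{equation}\label{eq:vertical}
g_\kappa\le g_{\kappa,a}+2(1-a)^2 .
\end{equation}
Since $f(0)=0$, \eqref{eq:segment} gives $g_{\kappa,0}=0$, and so $g_\kappa\le2$.

\begin{lemma}\label{l:profile}
Let $a$ be a good level, $\kappa\in[0,\infty)$ and $R^\pm\in\On$. Then:
\begin{itemize}
\item[(i)] $g_{\kappa,a}(R^-,R^+)\le g_\kappa(R^-,R^+)$;
\item[(ii)] there is a path $(\gamma,w)$ of duration $T_a:=4+12(1-a)^{-2}$, from a point of $\G R^-\times\{1\}$ to $(R^+,1)$, such that $|\gamma|\le\sqrt d$ and
\[
A_\kappa(\gamma,w)\le g_\kappa(R^-,R^+)+3(1-a)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\sigma\le(1-a)^2$. Take $G\in\G$ and a path $(\gamma,w)$ on $(0,T)$, from $(GR^-,1)$ to $(R^+,1)$, with action less than $g_\kappa(R^-,R^+)+\sigma$. After composing with the projection $P$ we have $|\gamma|\le\sqrt d$. For $\eta>0$ define a bi-Lipschitz change of time by
\[
\tau(t):=\int_0^t\omega\di s,\qquad\omega:=1\wedge\frac{(1-w)^2+\eta}{(1-a)^2}.
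\]
The path $(\gamma,w\wedge a)\circ\tau^{-1}$ joins $(GR^-,a)$ to $(R^+,a)$, and its action is
\[
\int_0^T\Big(\frac{f^2(w\wedge a)|\gamma'|^2+|(w\wedge a)'|^2}{\omega}+\omega\,W_\kappa(\gamma,w\wedge a)\Big)\di t .
\]
On $\{w\le a\}$ we have $\omega=1$, and the integrand is the original one. On $\{w>a\}$ we have $(w\wedge a)'=0$ and $\omega\ge(1-w)^2/(1-a)^2$. There \eqref{eq:good} and the definition of $\omega$ give
\[
\frac{f^2(a)}{\omega}\le f^2(w),\qquad\omega\,W_\kappa(\gamma,a)\le W_\kappa(\gamma,w)+\frac\eta4 ,
\]
the first inequality being trivial where $w=1$. The action thus grows by at most $\eta T/4$, and for small $\eta$ it is still less than $g_\kappa(R^-,R^+)+\sigma$. As $\sigma$ is arbitrary, (i) follows.

The new path has action at most $3$, and $W_\kappa\ge(1-a)^2/4$ along it. So its duration is at most $12(1-a)^{-2}$. To obtain (ii), attach a vertical segment at each end, and then rest at $(R^+,1)$ until time $T_a$.
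\end{proof}

\begin{lemma}\label{l:g}
For fixed $R^\pm\in\On$, the function $\kappa\mapsto g_\kappa(R^-,R^+)$ is nondecreasing and continuous on $[0,\infty]$. For each $\lambda\in[0,\infty]$, the function $g_\lambda$ is a continuous pseudodistance on $\On$. For good levels $a$ and $\kappa\in[0,\lambda)\cup\{0\}$ we have
\begin{equation}\label{eq:approx}
g_{\kappa,a}\le g_\lambda,\qquad g_{\kappa,a}\to g_\lambda\quad\text{pointwise as }(\kappa,a)\to(\lambda,1).
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\infty)$, the function $\kappa\mapsto g_\kappa(R^-,R^+)$ is an infimum of nondecreasing affine functions. It is therefore nondecreasing, concave and upper semicontinuous, hence continuous. Continuity at $\infty$ holds by definition, and shows that $g_\infty$ is a pseudodistance too. Now \eqref{eq:approx} follows from \eqref{eq:vertical} and Lemma~\ref{l:profile}(i).

Suppose that $R$ and $R'$ are joined by a curve of length $l$ in $\On$. Run through it at constant speed in unit time, with $w=a$. By \eqref{eq:vertical},
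\[
g_\kappa(R,R')\le f^2(a)\,l^2+3(1-a)^2
\]
for all finite $\kappa$, and hence also for $\kappa=\infty$. We can take $l\to0$ as $R'\to R$, and then let $a\to1$. So $g_\lambda(R,R')\to0$ as $R'\to R$, and the triangle inequality gives continuity.
\end{proof}

\section{Proof of $\Gamma$-convergence}\label{sec:gamma}

\subsection{Lower bound}

We compose the fields with the $D_\kappa$-distance from an orbit. By \eqref{eq:segment}, the gradient of the composition is bounded by the left-hand side of \eqref{eq:point}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(LB)]
We may assume that the lower limit is a finite limit, that \eqref{eq:bound} holds, and that the measures $L_\e(\beta_\e,v_\e)\LN$ converge weakly$^*$ in $\Omega$ to a measure $\mu$. Let $\theta$ be the density of the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\hN\LL J_\beta$. Then
\[
\int_{J_\beta}\theta\di\hN\le\mu(\Omega)\le\lim_{\e\to0}\F_\e(\beta_\e,v_\e),
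\]
so it suffices to prove $\theta\ge g_\lambda(\beta^-,\beta^+)$ at $\hN$-a.e.\ point of $J_\beta$.

Fix $R\in\On$, a good level $a$ and $\kappa\in[0,\lambda)\cup\{0\}$. Lemma~\ref{l:point} applies for small $\e$. On $X:=\{|\xi|\le2\sqrt d\}\times[0,a]$ define the invariant function
\[
\varphi(p):=\min_{G\in\G}D_\kappa\big(p,(GR,a)\big).
\]
It satisfies $|\varphi(p)-\varphi(q)|\le D_\kappa(p,q)$, so it is Lipschitz by \eqref{eq:segment}. With $w_\e:=v_\e\wedge a$ we therefore have $z_\e:=\varphi(\beta_\e,w_\e)\in W^{1,1}(\Omega)$.

Apply \eqref{eq:dirchain} to $u=(\beta_\e,w_\e)$. For a.e.\ $x$ the points $u(x)+t\nabla u(x)e$ lie in $X$ when $t$ is small, because $\nabla w_\e=0$ a.e.\ on $\{w_\e=0\}\cup\{w_\e=a\}$. Hence \eqref{eq:segment} and \eqref{eq:point} give
\[
|\nabla z_\e|\le2\sqrt{W_\kappa(\beta_\e,w_\e)}\,\sqrt{f^2(w_\e)|\nabla\beta_\e|^2+|\nabla w_\e|^2}\le L_\e(\beta_\e,v_\e)+\frac{C}{M_\e^2}.
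\]
By invariance and \eqref{eq:conv}, $z_\e$ converges in $L^1$ to $z:=\varphi(\beta,a)=g_{\kappa,a}(\beta,R)$. Lower semicontinuity yields $|Dz|\le\mu$ as measures. In particular, by \eqref{eq:chain},
\[
\big|g_{\kappa,a}(\beta^+(x),R)-g_{\kappa,a}(\beta^-(x),R)\big|\le\theta(x)\qquad\text{for $\hN$-a.e.\ }x\in J_\beta .
\]
Outside a single null set this holds for all $R$ in a countable dense subset of $\On$, and then for all $R$ by continuity. The choice $R=\beta^-(x)$ gives $g_{\kappa,a}(\beta^-,\beta^+)\le\theta$. We conclude by \eqref{eq:approx}, letting $(\kappa,a)\to(\lambda,1)$ along a sequence.
\end{proof}

\subsection{Upper bound}

We call $\beta\colon\R^N\to\On$ \emph{polyhedral} if it is locally constant outside a finite union of hyperplanes $H_j$, each satisfying $\hN(H_j\cap\partial\Omega)=0$. We first show that such maps are dense in energy, and then construct recovery sequences for them.

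\begin{proposition}\label{p:density}
Let $\beta\in\PC(\Omega;\On)$ with $\F^\lambda(\beta,1)<\infty$. There are polyhedral maps $\beta_n$ such that $\beta_n\to\beta$ in $L^1(\Omega;\M)$ and $\limsup_n\F^\lambda(\beta_n,1)\le\F^\lambda(\beta,1)$.
\end{proposition}

\begin{proof}
Write $g:=g_\lambda$, $\nu:=\nu_\beta$ and $\mu:=g(\beta^-,\beta^+)\hN\LL J_\beta$, a finite measure on $\R^N$. Fix an $\On$-valued Borel representative of $\beta$, extended by $\Id$ outside $\Omega$.

\emph{Step 1. Translations.} Let $|e|=1$ and $h>0$, and let $A$ be an open set with $A+[0,h]e\subset\Omega$. We claim that
\begin{equation}\label{eq:transl}
\frac1h\int_Ag\big(\beta(x),\beta(x+he)\big)\di x\le\int_{A+[0,h]e}|\nu\cdot e|\di\mu .
\end{equation}
Let $b(t):=\beta(y+te)$ be a slice in $\PC$, and let $\kappa,a$ be as in \eqref{eq:approx}. For each $R$ the function $g_{\kappa,a}(R,b(\cdot))$ is in $\PC$, with jumps of size at most $g(b^-,b^+)$. Taking $R=b(s)$, we obtain for a.e.\ $s$ with $y+se\in A$
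\[
g_{\kappa,a}\big(b(s),b(s+h)\big)\le\sum_{t\in J_b\cap(s,s+h)}g\big(b^-(t),b^+(t)\big).
\]
By \eqref{eq:approx} the same holds with $g$ on the left. Now integrate in $s$. Each jump is counted for a set of $s$ of measure at most $h$, and only if it lies in $A+[0,h]e$. Integrating in $y$ and using \eqref{eq:slice} gives \eqref{eq:transl}.

\emph{Step 2. A coarse grid.} Fix $\sigma>0$. Consider a grid of congruent open cubes, and let $Q$ range over those which meet $\Omega$. If the grid is fine enough, we can attach to each $Q$ an orthonormal basis $(e_k^Q)_k$ and a vector $b_Q$ such that
\begin{gather}
\sum_Q\int_Q\sum_{k=1}^N|\nu\cdot e_k^Q|\di\mu\le\mu(\Omega)+\sigma,\label{eq:frames}\\
B_{3Nh}(x+hb_Q)\subset\Omega\qquad\text{for all small $h>0$, uniformly in }x\in Q\cap\Omega.\label{eq:inward}
\end{gather}
For \eqref{eq:frames}, take $\bar\nu\in C_c(\R^N;\R^N)$ close to $\nu$ in $L^1(\mu)$. Let $e_1^Q$ be a unit vector nearest to $\bar\nu(x_Q)$, where $x_Q$ is the center of $Q$, and complete it to a basis. Then
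\[
\sum_k|\nu\cdot e_k^Q|\le1+\sqrt N\,|\nu-e_1^Q|\le1+2\sqrt N\,|\nu-\bar\nu(x_Q)|,
\]
and \eqref{eq:frames} follows from the uniform continuity of $\bar\nu$. For \eqref{eq:inward}, take $b_Q=0$ if $\overline Q\subset\Omega$. Otherwise $\overline Q$ lies in an open set in which $\Omega$ is the subgraph of a Lipschitz function, and we take for $b_Q$ a sufficiently long vector pointing downwards.

Let $Z$ be the union of $\partial\Omega$ and the set of $x\in\Omega$ which are not Lebesgue points of $\beta$ with value $\beta(x)$. Then $\LN(Z)=0$ and $J_\beta\subset Z$. By Fubini's theorem we can position the grid so that its hyperplanes meet $Z$ in $\hN$-null sets. In particular $\mu(\partial Q)=0$.

\emph{Step 3. Sampling on fine grids.} For $h>0$ and $y\in Y:=[0,1)^N$ let
\[
\Lambda^Q_{h,y}:=\Big\{h\sum_k(y_k+n_k)e_k^Q:n\in\mathbb Z^N\Big\},\qquad C_Q:=\Big\{\sum_kt_ke_k^Q:t\in Y\Big\}.
\]
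The cells $p+hC_Q$, $p\in\Lambda^Q_{h,y}$, partition $\R^N$. Let $\beta^Q_{h,y}$ take the value $\beta(p+hb_Q)$ on $p+hC_Q$. Set $\beta_{h,y}:=\beta^Q_{h,y}$ in each $Q$, and $\beta_{h,y}:=\Id$ elsewhere.

For a.e.\ $y$, the hyperplanes of the fine grids meet $\partial\Omega\cup\bigcup_Q\partial Q$ in $\hN$-null sets. Then $\beta_{h,y}$ is polyhedral, and its inner trace on $\partial Q$ is $\beta^Q_{h,y}$. The triangle inequality for $g$ gives
\begin{equation}\label{eq:split}
\F^\lambda(\beta_{h,y},1)\le\sum_QI_Q(h,y)+\sum_Q\int_{\Omega\cap\partial Q}g(\beta^Q_{h,y},\beta)\di\hN,
\end{equation}
where $I_Q(h,y)$ is the energy of the jumps inside $Q\cap\Omega$.

\emph{Step 4. Averaging over $y$.} For $x\in\Omega\setminus Z$ we have
\[
\int_Y|\beta^Q_{h,y}(x)-\beta(x)|\di y=\int_{C_Q}|\beta(x+hb_Q-hz)-\beta(x)|\di z\to0\qquad\text{as }h\to0 .
\]
Since $g$ is continuous and bounded, also $\int_Yg(\beta^Q_{h,y}(x),\beta(x))\di y\to0$. By dominated convergence, the averages over $Y$ of $\|\beta_{h,y}-\beta\|_{L^1(\Omega)}$ and of the last sum in \eqref{eq:split} tend to zero.

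If the face between the cells of $p$ and $p+he_k^Q$ meets $Q\cap\Omega$, then $q:=p+hb_Q$ belongs to $A:=(Q\cap\Omega)_{2Nh}+hb_Q$. This face contributes at most $h^{N-1}g(\beta(q),\beta(q+he_k^Q))$ to $I_Q$. By \eqref{eq:inward}, the estimate \eqref{eq:transl} applies to $A$ for small $h$. With $c:=3N+|b_Q|$ we obtain
\[
\int_YI_Q(h,y)\di y\le\sum_k\frac1h\int_Ag\big(\beta(q),\beta(q+he_k^Q)\big)\di q\le\int_{(Q)_{ch}}\sum_k|\nu\cdot e_k^Q|\di\mu .
\]
Using $\mu(\partial Q)=0$ and \eqref{eq:frames}, we conclude that
\[
\limsup_{h\to0}\int_Y\Big(\frac1\sigma\|\beta_{h,y}-\beta\|_{L^1(\Omega)}+\F^\lambda(\beta_{h,y},1)\Big)\di y\le\F^\lambda(\beta,1)+\sigma .
\]
So the integrand is at most $\F^\lambda(\beta,1)+2\sigma$ for some polyhedral $\beta_{h,y}$. Taking $\sigma=1/n$ gives $\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(UB)]
Let
\[
\F''(\beta):=\inf\Big\{\limsup_{\e\to0}\F_\e(\beta_\e,v_\e):(\beta_\e,v_\e)\to(\beta,1)\text{ in }L^1(\Omega;\M\times[0,1])\Big\}.
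\]
By the usual diagonal argument, the infimum is attained and $\F''$ is lower semicontinuous in $L^1$. It is enough to show $\F''(\beta)\le\F^\lambda(\beta,1)$, and by Proposition~\ref{p:density} we may assume that $\beta$ is polyhedral.

Let $H_1,\dots,H_n$ be its hyperplanes, which we take distinct and with $n\ge2$. Let $t_j$ be a signed distance from $H_j$, and let $\beta^\pm$ be the traces on $H_j$ from $\{\pm t_j>0\}$. The function
\[
\rho:=\min_{i\ne j}\big(|t_i|\vee|t_j|\big)
\]
is $1$-Lipschitz. Two distinct hyperplanes are either transversal or at positive distance, so
\begin{equation}\label{eq:core}
\LN(\Omega\cap\{\rho\le s\})\le Cs^2\qquad\text{for small }s>0 .
\end{equation}

\emph{Step 1. The profiles.} Fix a good level $a$ and put $T:=T_a$. For each pair $R^-,R^+$ of values of $\beta$, let $p_\e[R^-,R^+]$ be a path given by Lemma~\ref{l:profile}(ii) with $\kappa=\lambda_\e$. At each point of the open set $U:=\{\rho>T\e\}$, at most one index $j$ satisfies $|t_j|\le T\e$. If $x\in U$ and $0<t_j(x)<T\e$, let $y$ be the projection of $x$ onto $H_j$, and set
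\[
(\hat\beta,\hat v)(x):=p_\e[\beta^-(y),\beta^+(y)]\big(t_j(x)/\e\big).
\]
At all other points of $\R^N$ set $(\hat\beta,\hat v):=(\beta,1)$.

The segment $[x,y]$ meets no $H_i$ with $i\ne j$, so the values $R^\pm=\beta^\pm(y)$ depend only on the signs of $t_i(x)$, $i\ne j$. Hence, locally in $U$, the pair $(\hat\beta,\hat v)$ is a function of a single $t_j$. It equals $(R^-,1)$ for $t_j<0$, follows the profile for $0<t_j<T\e$, and equals $(R^+,1)$ afterwards. Its only possible discontinuity is a jump of $\hat\beta$ from $R^-$ to a point of $\G R^-$ at $t_j=0$. Thus $(\hat\beta,\hat v)$ is locally in $\SBVG\times H^1$ on $U$. From $f_\e^2\le\e f^2$ and Fubini's theorem we get
\begin{equation}\label{eq:layers}
\int_{\Omega\cap U}L_\e(\hat\beta,\hat v)\di x\le\sum_j\int_{H_j\cap(\Omega)_{T\e}}\Big(g_{\lambda_\e}(\beta^-,\beta^+)+3(1-a)^2\Big)\di\hN .
\end{equation}

\emph{Step 2. The junctions.} The remaining discontinuities of $\hat\beta$ lie in the closed $\LN$-null set
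\[
\Sigma:=\{\rho=T\e\}\cup\Big(\{\rho\le T\e\}\cap\bigcup_jH_j\Big).
\]
For $0<\sigma<\e/2$ define
\[
\psi:=1\wedge\Big(\frac\rho\e-T-1\Big)_+,\qquad\zeta:=1\wedge\Big(\frac{\dist(\cdot,\Sigma)}{\sigma}-1\Big)_+,\qquad
v_\e:=\hat v\wedge\psi,\qquad\beta_\e:=\zeta\hat\beta .
\]
The function $\psi$ vanishes near $\R^N\setminus U$, so $v_\e\in H^1(\Omega;[0,1])$. The function $\zeta$ vanishes near $\Sigma$, and a scalar Lipschitz factor preserves the condition $\beta^+\in\G\beta^-$. So $\beta_\e\in\SBVG(\Omega;\M)$. The pair $(\beta_\e,v_\e)$ is uniformly bounded and equals $(\beta,1)$ outside $\bigcup_j\{|t_j|\le(T+2)\e\}$. It therefore converges to $(\beta,1)$ in $L^1$.

We compare its energy with the left-hand side of \eqref{eq:layers}, term by term.
\begin{itemize}
\item On $\{\psi=0\}$ we have $f_\e(v_\e)=0$. On the open set $\{\psi>0\}\subset U$ we have $\zeta=1$ and $v_\e\le\hat v$. So the term containing $\nabla\beta_\e$ does not increase.
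\item The terms $\e|\nabla v_\e|^2+(1-v_\e)^2/(4\e)$ increase by at most $\e|\nabla\psi|^2+(1-\psi)^2/(4\e)\le2/\e$, and only on $\{\rho\le(T+2)\e\}$. By \eqref{eq:core} this costs at most $2C(T+2)^2\e$.
\item As $\sigma\to0$ with $\e$ fixed, $\zeta\hat\beta\to\hat\beta$ boundedly and a.e., and $\hat\beta\in\On$ outside $U$. We choose $\sigma$ so small that $\delta_\e^{-1}\int_\Omega\dist^2(\cdot,\On)\di x$ increases by at most $\e$.
\end{itemize}
Since $T$ does not depend on $\e$, the total error vanishes as $\e\to0$. We pass to the limit in \eqref{eq:layers}, using $g_{\lambda_\e}\to g_\lambda$ from Lemma~\ref{l:g} and $\hN(H_j\cap\partial\Omega)=0$. This gives
\[
\F''(\beta)\le\F^\lambda(\beta,1)+3(1-a)^2\sum_j\hN(H_j\cap\Omega).
\]
Letting $a\to1$ completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
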